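\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\scal}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity of the sphere by stereographic slicing]{Scalar curvature rigidity of the sphere by stereographic slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecchini, Wang, Xie, and Zhu proved that Llarull's rigidity theorem for the four-sphere holds without the spin assumption. We give a short proof of their theorem, valid in all dimensions from two to seven. We slice the manifold down to a finite set by weighted $\mu$-bubbles whose prescribed mean curvatures are modeled on the stereographic coordinates of the sphere. The equality case is settled by composing the map with the flow of one vector field. The proof uses no Dirac operator, no Ricci or harmonic map flow, and no capillary hypersurface, and it never deforms the metric.
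\end{abstract}
\maketitle

\section{Introduction}

A lower bound on scalar curvature limits how large a manifold can be in all directions at once. The model statement of this kind is Llarull's theorem on the unit sphere $(\sph^n,g_{\sph^n})$, $n\geq2$.

\begin{theorem}[{\cite[Theorem~B]{Llarull}}]\label{thm:Llarull}
A smooth distance non-increasing map of non-zero degree from a closed connected spin $n$-manifold $(M,g)$ with $\scal_g\geq n(n-1)$ to $(\sph^n,g_{\sph^n})$ is an isometry.
\end{theorem}

Cecchini, Wang, Xie, and Zhu~\cite{CWXZ} removed the spin hypothesis in dimension four. The purpose of this paper is to give a simpler proof of their theorem, which is the case $n=4$ of the following statement.

\begin{thmx}\label{thm:sphere}
Let $2\leq n\leq7$, and let $(M,g)$ be a closed connected oriented Riemannian $n$-manifold, not necessarily spin, with $\scal_g\geq n(n-1)$. Then every smooth distance non-increasing map $f\colon(M,g)\to(\sph^n,g_{\sph^n})$ of non-zero degree is an isometry.
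\end{thmx}

We know of two earlier routes to this result. The first is that of~\cite{CWXZ}, for $n=4$. Following Gromov, one $\mu$-bubble reduces the case of strict inequalities to Listing's refinement~\cite{Listing} of Theorem~\ref{thm:Llarull} in dimension three, and thus to index theory. The equality case is then treated with the Ricci flow, the harmonic map heat flow estimates of Lee and Tam~\cite{LeeTam}, and volume comparison. Chai and Wan~\cite{ChaiWan} avoid the two flows. In their place they use the equality case of Listing's theorem and foliations constructed near the $\mu$-bubble and near the poles.

The second route is dimension descent by capillary hypersurfaces, developed by Wang, Wang, and Zhu~\cite{WWZ}. With it, Wang, Wang, Xie, and Zhu~\cite{WWXZ} recently proved the Lipschitz versions of the theorems of Llarull and Listing in all dimensions without the spin hypothesis. Their results are more general than Theorem~\ref{thm:sphere}. For $n=4$, their argument deforms the metric to make the inequalities strict, solves a Robin problem on a five-dimensional half-cylinder over $M$, and applies a scalar-mean comparison theorem for complete manifolds, whose proof has to control capillary hypersurfaces up to their boundary.

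Our proof needs only the interior theory of ordinary $\mu$-bubbles inside $M$. Suppose that one can slice an $n$-manifold $n$ times in succession by weighted $\mu$-bubbles with prescribed mean curvatures $\mu_1,\dots,\mu_n$. At a point of the last slice, the stability inequalities add up to
\begin{equation}\label{eq:main}
\scal_g+\frac{n}{n-1}\sum_{i=1}^n\mu_i^2\leq2\sum_{i=1}^n|\nabla\mu_i|.
\end{equation}
The main observation of this paper is that~\eqref{eq:main} is sharp on the round sphere. The stereographic coordinates satisfy $|\nabla x_i|=(1+|x|^2)/2$, so for
\begin{equation}\label{eq:model}
\mu_i=-(n-1)x_i
\end{equation}
both sides of~\eqref{eq:main} equal $n(n-1)(1+|x|^2)$. Geometrically, $\mu_i$ is the mean curvature of the level spheres of $x_i$. Since all the $\mu_i$ are functions on the original manifold, no comparison theorem for the intermediate slices is required. The proof has two steps.
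\begin{enumerate}
\item We pull back the functions~\eqref{eq:model} by $f$, after an explicit modification which makes them infinite on the faces of a large cube. Then~\eqref{eq:main} shows that a map of non-zero degree has energy density at least $n$ somewhere.
\item If $f$ is distance non-increasing and not a local isometry, we compose it with a diffeomorphism close to the identity to make its energy density less than $n$ everywhere.
\end{enumerate}

The slicing scheme is not new. It combines the descent of Schoen and Yau~\cite{SY} and the symmetrization of Fischer-Colbrie--Schoen~\cite{FCS} and Gromov--Lawson~\cite{GL} with Gromov's $\mu$-bubbles. It is the scheme behind Gromov's cube inequality~\cite[Section~3.8]{Gromov}; see also~\cite{GromovZhu,WXY,Bi}. The use of a norm of $df$ involving all singular values has a precedent in the trace norm inequalities of~\cite{Gromov,WWZ,WWXZ}, and the second step is in the spirit of Moser's argument~\cite{Moser}. What appears to be new is the choice~\eqref{eq:model}, its modification in Lemma~\ref{lem:profile}, and this treatment of the equality case. None of the comparison theorems mentioned above is used in the proof.

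Section~\ref{sec:bubbles} proves the two facts about $\mu$-bubbles that we need. Section~\ref{sec:energy} carries out the first step. Section~\ref{sec:rigidity} carries out the second and deduces Theorem~\ref{thm:sphere}.

\section{Weighted $\mu$-bubbles over cubes}\label{sec:bubbles}

The arguments in this section are standard; compare~\cite[Section~5]{Gromov} and~\cite{Zhu,ChodoshLi}. We give them in full because our slices are not closed.

We first fix conventions. Manifolds are oriented and have no boundary, but they may be disconnected or incomplete. Submanifolds carry the induced metric, and $\Delta=\Div\nabla$. For a hypersurface with unit normal $\nu$, we write $A=\nabla\nu$ for the second fundamental form and $H=\tr A$. Let $Q^k_a=(-a,a)^k$. The degree of a proper smooth map $F\colon X^k\to Q^k_a$ is characterized by $\int_XF^*\omega=\deg(F)\int\omega$ for compactly supported $k$-forms $\omega$. We allow $k=0$. In that case $Q^0_a$ is a point, $X$ is a finite set of signed points, the degree is the sum of the signs, and all curvatures and derivatives on $X$ are zero.

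Let $\psi$ and $\mu$ be smooth functions on a Riemannian $k$-manifold, and let $K$ be a compact subset. For a set $\Omega$ of locally finite perimeter, with reduced boundary $\partial^*\Omega$, put
\[
\mathcal A(\Omega)=\int_{K\cap\partial^*\Omega}e^\psi\,d\mathcal H^{k-1}-\int_{K\cap\Omega}\mu e^\psi\,d\mathcal H^k.
\]
Besides the divergence theorem, we use two classical facts about such sets.
\begin{itemize}
\item $\mathcal A$ has a minimizer among the sets which agree outside $K$ with a given smooth domain. This follows from compactness and lower semicontinuity of the perimeter~\cite[Chapter~12]{Maggi}.
\item If $k\leq7$, then a minimizer, after modification on a null set, is a domain with smooth embedded boundary in the interior of $K$; see~\cite{Morgan} and~\cite[Section~2]{ZhouZhu}. (For $k\geq2$ the weight is absorbed by the metric $e^{2\psi/(k-1)}g$. For $k=1$ the set is a locally finite union of intervals and circles.)
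\end{itemize}
No regularity along $\partial K$ will be needed.

Let $\Sigma$ be an open part of this smooth boundary, with outward normal $\nu$, and let $\zeta\in C_c^\infty(\Sigma)$. The variation of $\mathcal A$ in the direction $\zeta\nu$ is $\int_\Sigma(H+\partial_\nu\psi-\mu)\zeta e^\psi$. The variation of $H+\partial_\nu\psi-\mu$ is
\[
L\zeta\coloneqq-\Delta_\Sigma\zeta-\langle\nabla_\Sigma\psi,\nabla_\Sigma\zeta\rangle-q\zeta,
\]
where
\[
q\coloneqq|A|^2+\Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\partial_\nu\mu.
\]
Therefore
\begin{equation}\label{eq:stable}
H+\partial_\nu\psi=\mu,\qquad\int_\Sigma\zeta(L\zeta)\,e^\psi\geq0\quad\text{for all }\zeta\in C_c^\infty(\Sigma).
\end{equation}
We call a two-sided hypersurface satisfying~\eqref{eq:stable} \emph{$\mu$-stable for the weight $e^\psi$}. The first lemma produces such a hypersurface without losing the degree.

\begin{lemma}\label{lem:existence}
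Let $X$ be a Riemannian $k$-manifold, $1\leq k\leq7$, and let $\psi\in C^\infty(X)$. Let $F=(F',u)\colon X\to Q_a^{k-1}\times(-a,a)$ be a proper smooth map of non-zero degree, and let $t_-<t_+$ be regular values of $u$ in $(-a,a)$. Suppose that $h\colon(t_-,t_+)\to\R$ is smooth and that $h(t)\to\mp\infty$ as $t\to t_\pm$. Put $\mu=h\circ u$.

Then, for every $b\in(0,a)$, there is a hypersurface $\Sigma\subset\{t_-<u<t_+\}$, $\mu$-stable for the weight $e^\psi$, such that $F'$ restricts to a proper map $\Sigma\to Q_b^{k-1}$ of non-zero degree.
\end{lemma}

\begin{proof}
Let $C=(F')^{-1}([-b,b]^{k-1})$, so that $u\colon C\to(-a,a)$ is proper. Near the compact sets $C\cap\{u=t_\pm\}$, the field $N=\nabla u/|\nabla u|$ is smooth and $D=e^{-\psi}\Div(e^\psi N)$ is bounded. Hence there are regular values $r_-<r_+$ of $u$ in $(t_-,t_+)$, close to the endpoints, such that
\[
D<\mu\ \text{ on }C\cap\{t_-<u\leq r_-\},\qquad D>\mu\ \text{ on }C\cap\{r_+\leq u<t_+\}.
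\]
Let $J\subset(t_-,t_+)$ be a compact interval with $r_\pm$ in its interior, and let $K=C\cap u^{-1}(J)$. Let $\Omega$ minimize $\mathcal A$ among the sets which agree with $\{u<r_+\}$ outside $K$.

The sets $E_+=\Omega\setminus\{u<r_+\}$ and $E_-=\{u<r_-\}\setminus\Omega$ lie in $K$. Apply the divergence theorem to $e^\psi N$ on each of them. Since $|N|=1$ and $N$ is normal to $\{u=r_\pm\}$, we obtain
\begin{align*}
\mathcal A(\Omega)-\mathcal A(\Omega\setminus E_+)&\geq\int_{E_+}(D-\mu)e^\psi,\\
\mathcal A(\Omega)-\mathcal A(\Omega\cup E_-)&\geq\int_{E_-}(\mu-D)e^\psi.
\end{align*}
By minimality, $E_\pm$ are null sets. Thus we may assume
\[
\{u<r_-\}\subset\Omega\subset\{u<r_+\}.
\]
It follows that $\Sigma\coloneqq\partial\Omega\cap(F')^{-1}(Q_b^{k-1})$ lies in the interior of $K$, so it is smooth and $\mu$-stable. It is closed in $(F')^{-1}(Q_b^{k-1})$ and $u(\Sigma)\subset[r_-,r_+]$, so $F'\colon\Sigma\to Q_b^{k-1}$ is proper.

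To compute the degree, take a compactly supported $(k-1)$-form $\omega$ on $Q_b^{k-1}$ with integral one. Take a smooth function $\chi$ with $\chi=0$ on $(-\infty,t_-]$ and $\chi=1$ on $[r_-,\infty)$. The form $\chi(u)\,(F')^*\omega$ has compact support in $\overline\Omega$, and its differential vanishes outside $\Omega$. By Stokes' theorem,
\[
\int_\Sigma(F')^*\omega=\int_X\chi'(u)\,du\wedge(F')^*\omega=\pm\deg(F).\qedhere
\]
\end{proof}

For an integer $m\geq0$ and $\phi\in C^\infty(X)$, define
\[
S_m(X,\phi)\coloneqq\scal_X-2m\Delta_X\phi-m(m+1)|\nabla_X\phi|^2.
\]
This is the scalar curvature of the warped product $g+e^{2\phi}g_{\R^m}$ on $X\times\R^m$. The second lemma trades one dimension of $X$ for one dimension of the fiber.

\begin{lemma}\label{lem:descent}
Let $X$ be a Riemannian $k$-manifold, let $n=k+m\geq2$, and let $\Sigma\subset X$ be $\mu$-stable for the weight $e^{m\phi}$. On every relatively compact open subset $Y$ of $\Sigma$, there is a smooth function $\tilde\phi$ such that
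\[
S_{m+1}(Y,\tilde\phi)\geq S_m(X,\phi)+\frac{n}{n-1}\mu^2-2|\nabla_X\mu|.
\]
\end{lemma}

\begin{proof}
Write $\phi_\nu=\partial_\nu\phi$. Along $\Sigma$ we have
\begin{align*}
\scal_X-\scal_\Sigma&=2\Ric(\nu,\nu)+|A|^2-H^2,\\
\Delta_X\phi-\Delta_\Sigma\phi&=\nabla^2\phi(\nu,\nu)+H\phi_\nu.
\end{align*}
Together with $H+m\phi_\nu=\mu$, these identities give
\[
S_m(\Sigma,\phi)+2q=S_m(X,\phi)+\mu^2+|A|^2+m\phi_\nu^2+2\partial_\nu\mu.
\]
Now $\mu$ is the sum of $n-1$ numbers, namely the $k-1$ principal curvatures and $m$ copies of $\phi_\nu$. Hence $|A|^2+m\phi_\nu^2\geq\mu^2/(n-1)$, and
\begin{equation}\label{eq:gauss}
S_m(\Sigma,\phi)+2q\geq S_m(X,\phi)+\frac{n}{n-1}\mu^2-2|\nabla_X\mu|.
\end{equation}

On each component of $Y$, minimize the Rayleigh quotient of $L$ in $H^1_0$, with respect to the weight $e^{m\phi}$. This requires no regularity of $\partial Y$, and gives a first eigenfunction which is smooth and positive in $Y$. Call it $e^v$. The eigenvalue is nonnegative by~\eqref{eq:stable}, so, with derivatives taken on $Y$,
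\[
P\coloneqq-\Delta v-|\nabla v|^2-m\langle\nabla\phi,\nabla v\rangle\geq q.
\]
(For $k=1$, take $v=0$; then~\eqref{eq:stable} says that $q\leq0$.) Set $\tilde\phi=(m\phi+v)/(m+1)$. Expanding the definition of $S_{m+1}$, we find
\[
S_{m+1}(Y,\tilde\phi)=S_m(Y,\phi)+2P+\frac{m}{m+1}|\nabla(\phi-v)|^2\geq S_m(Y,\phi)+2q.
\]
The lemma now follows from~\eqref{eq:gauss}.
\end{proof}

\section{Energy bounds from stereographic coordinates}\label{sec:energy}

We denote by $|df|$ the Hilbert--Schmidt norm of $df$. Thus the energy density $|df|^2$ is the sum of the squares of the singular values, and it equals $n$ for a local isometry of $n$-manifolds.

\begin{proposition}\label{prop:energy}
Let $2\leq n\leq7$, and let $(M,g)$ be a closed connected oriented Riemannian $n$-manifold with $\scal_g\geq n(n-1)$. If a smooth map $f\colon M\to\sph^n$ satisfies $|df|^2<n$ everywhere, then $\deg(f)=0$.
\end{proposition}

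The proof rests on two lemmas. The first is the precise form of~\eqref{eq:main}. The small translation $s$ in its statement serves only to provide regular values.

\begin{lemma}\label{lem:slicing}
Let $(X,g)$ be a Riemannian $n$-manifold, $2\leq n\leq7$, and let $F\colon X\to\R^n$ be a proper smooth map of non-zero degree. Let $h\colon(-R,R)\to\R$ be smooth, with $h(t)\to\mp\infty$ as $t\to\pm R$, and let $\delta\in(0,1)$. Then there are $s\in Q^n_\delta$ and $p\in X$, with $F(p)-s\in Q^n_R$, such that the functions $\mu_i=h(F_i-s_i)$ satisfy~\eqref{eq:main} at $p$.
\end{lemma}

\begin{proof}
We construct submanifolds $X_n\supset\dots\supset X_0$ of $X$, with $\dim X_k=k$, and functions $\phi_k\in C^\infty(X_k)$, such that
\[
(F_1,\dots,F_k)\colon X_k\to Q^k_{R+k}
\]
is proper and has non-zero degree. Start with $X_n=F^{-1}(Q^n_{R+n})$ and $\phi_n=0$.

Suppose that $X_k$ and $\phi_k$ are given, with $k\geq1$. By Sard's theorem, there is $s_k\in(-\delta,\delta)$ such that both $s_k\pm R$ are regular values of $F_k|_{X_k}$. Lemma~\ref{lem:existence}, with $t_\pm=s_k\pm R$ and $b=R+k-\frac12$, gives a hypersurface $\Sigma\subset X_k\cap\{|F_k-s_k|<R\}$ which is $\mu_k$-stable for the weight $e^{(n-k)\phi_k}$. Let $X_{k-1}$ be the part of $\Sigma$ lying over $Q^{k-1}_{R+k-1}$. It maps properly to this cube with non-zero degree, and it is relatively compact in $\Sigma$. Lemma~\ref{lem:descent} gives a function $\phi_{k-1}$ on $X_{k-1}$ with
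\[
S_{n-k+1}(X_{k-1},\phi_{k-1})\geq S_{n-k}(X_k,\phi_k)+\frac{n}{n-1}\mu_k^2-2|\nabla\mu_k|.
\]
Here we have bounded the gradient along $X_k$ by the gradient in $X$.

The finite set $X_0$ has non-zero degree, so it contains a point $p$. Add the $n$ inequalities at $p$. Since $S_0(X_n,\phi_n)=\scal_g$ and $S_n(X_0,\phi_0)=0$, the result is~\eqref{eq:main}.
\end{proof}

Lemma~\ref{lem:slicing} requires a function which blows up at the ends of a finite interval, whereas~\eqref{eq:model} is linear. The second lemma shows that the blow-up can be arranged at an arbitrarily small cost.

\begin{lemma}\label{lem:profile}
For $\delta>0$, let $R=(e^{1/\delta}-1)^{1/2}$ and
\[
\eta(t)=\frac{t}{1-\delta\log(1+t^2)},\qquad|t|<R.
\]
Then $\eta'>0$ and $\eta(t)\to\pm\infty$ as $t\to\pm R$. Moreover, for every $x\in Q^n_R$,
\[
(1+|x|^2)\max_i\eta'(x_i)\leq(1+3n\delta)\Big(1+\sum_{i=1}^n\eta(x_i)^2\Big).
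\]
\end{lemma}

\begin{proof}
Put $\rho(t)=(1-\delta\log(1+t^2))^{-1}\geq1$. Then $\eta(t)=t\rho(t)$ and
\begin{equation}\label{eq:eta}
\eta'(t)=\rho(t)+\frac{2\delta\,\eta(t)^2}{1+t^2}.
\end{equation}
Only the last assertion needs proof. Both $\rho$ and $\eta'$ are increasing functions of $|t|$, so we may assume that $|x_1|=\max_i|x_i|$ and estimate $\eta'(x_1)$. For $|t|\leq|x_1|$, the inequality $\log z\leq z-1$ gives
\[
\rho(x_1)-\rho(t)=\delta\rho(x_1)\rho(t)\log\frac{1+x_1^2}{1+t^2}\leq\frac{\delta\,\eta(x_1)^2}{1+t^2}.
\]
Take $t=0$, and add the cases $t=x_i$ multiplied by $x_i^2$, for $2\leq i\leq n$. Since $\rho(t)t^2\leq\eta(t)^2$, we get
\[
(1+|x|^2)\rho(x_1)\leq1+\sum_{i=1}^n\eta(x_i)^2+n\delta\,\eta(x_1)^2.
\]
As $1+|x|^2\leq n(1+x_1^2)$, the second term of~\eqref{eq:eta} contributes at most $2n\delta\,\eta(x_1)^2$ to $(1+|x|^2)\eta'(x_1)$. The two estimates prove the lemma.
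\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Assume that $\deg(f)\neq0$. Since $M$ is compact, $|df|\leq\kappa\sqrt n$ for some $\kappa\in(0,1)$. Choose $\delta\in(0,1)$ so small that
\[
\kappa(1+n\delta)^2(1+3n\delta)<1.
\]
Let $\sigma\colon\sph^n\setminus\{o\}\to\R^n$ be the stereographic projection from a point $o$. On $X=M\setminus f^{-1}(o)$, the map $F=\sigma\circ f$ is proper and has non-zero degree. The map $\sigma$ is conformal with dilation $(1+|\sigma|^2)/2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:stereo}
2\sum_{i=1}^n|\nabla F_i|\leq2\sqrt n\,|dF|=\sqrt n\,(1+|F|^2)\,|df|\leq\kappa n(1+|F|^2).
\end{equation}

Apply Lemma~\ref{lem:slicing} with $h=-(n-1)\eta$, where $\eta$ is as in Lemma~\ref{lem:profile}, and put $x=F(p)-s\in Q^n_R$. Since $|s|\leq n\delta$, the triangle inequality in $\R^{n+1}$ yields $1+|F(p)|^2\leq(1+n\delta)^2(1+|x|^2)$. By~\eqref{eq:stereo} and Lemma~\ref{lem:profile}, at the point $p$ we have
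\begin{align*}
2\sum_{i=1}^n|\nabla\mu_i|&=2(n-1)\sum_{i=1}^n\eta'(x_i)|\nabla F_i|\\
&\leq n(n-1)\,\kappa(1+n\delta)^2(1+|x|^2)\max_i\eta'(x_i)\\
&<n(n-1)\Big(1+\sum_{i=1}^n\eta(x_i)^2\Big)\leq\scal_g+\frac{n}{n-1}\sum_{i=1}^n\mu_i^2.
\end{align*}
This contradicts~\eqref{eq:main}.
\end{proof}

\section{Rigidity of the sphere}\label{sec:rigidity}

The advantage of the energy density over the Lipschitz constant is that a deficit at one point can be spread over the whole manifold by a reparametrization.

\begin{lemma}\label{lem:flow}
Let $(M,g)$ be a closed connected Riemannian $n$-manifold, and let $f\colon M\to\sph^n$ be smooth and distance non-increasing. If $f$ is not a local isometry, then it is homotopic to a smooth map $\tilde f$ with $|d\tilde f|^2<n$ everywhere.
\end{lemma}

\begin{proof}
The singular values of $df$ are at most one, so the open set $U=\{|df|^2<n\}$ is non-empty. Choose $\beta\in C_c^\infty(U)$ with mean value one over $M$, and solve $\Delta w=\beta-1$ on $M$. Let $\Phi_t$ be the flow of $\nabla w$, and put $f_t=f\circ\Phi_t$.

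On the compact set $\supp\beta\subset U$, we have $|df_t|^2<n$ for small $t$ by continuity. Since $f$ is distance non-increasing, we also have
\[
|df_t|^2\leq|d\Phi_t|^2=\tr_g(\Phi_t^*g)=n+2t\Delta w+O(t^2)
\]
uniformly on $M$. Outside $\supp\beta$, the right-hand side is $n-2t+O(t^2)$. Hence $\tilde f=f_t$ has the required property for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
If $f$ were not a local isometry, Lemma~\ref{lem:flow} would give a map of non-zero degree with energy density less than $n$ everywhere, which Proposition~\ref{prop:energy} excludes. So $f$ is a local isometry and, as $M$ is closed, a Riemannian covering. Since $M$ is connected and $\sph^n$ is simply connected, this covering has one sheet.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} Y.~Bi, \emph{A note on the cube inequality}, arXiv:2610.28390 (2026).

\bibitem{CWXZ} S.~Cecchini, J.~Wang, Z.~Xie, and B.~Zhu, \emph{Scalar curvature rigidity of the four-dimensional sphere}, arXiv:2402.12633 (2024).

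\bibitem{ChaiWan} X.~Chai and X.~Wan, \emph{Llarull type theorems for bands in three and four dimensions}, arXiv:2602.21813 (2026).

\bibitem{ChodoshLi} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, Perspectives in scalar curvature, Vol.~1, World Scientific, 2023, 1--514.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{GromovZhu} M.~Gromov and J.~Zhu, \emph{Area and Gauss--Bonnet inequalities with scalar curvature}, arXiv:2112.07245 (2021).

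\bibitem{LeeTam} M.-C. Lee and L.-F. Tam, \emph{Rigidity of Lipschitz map using harmonic map heat flow}, arXiv:2207.11017 (2022).

\bibitem{Listing} M.~Listing, \emph{Scalar curvature on compact symmetric spaces}, arXiv:1007.1832 (2010).

\bibitem{Llarull} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, 2012.

\bibitem{Morgan} F.~Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

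\bibitem{WWXZ} G.~Wang, J.~Wang, Z.~Xie, and B.~Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907 (2026).

\bibitem{WWZ} J.~Wang, Z.~Wang, and B.~Zhu, \emph{Scalar-mean rigidity theorem for compact manifolds with boundary}, arXiv:2409.14503 (2024).

\bibitem{WXY} J.~Wang, Z.~Xie, and G.~Yu, \emph{A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054 (2021).

\bibitem{ZhouZhu} X.~Zhou and J.~J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- generic min-max}, Camb. J. Math. \textbf{8} (2020), 311--362.

\bibitem{Zhu} J.~Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1497--1511.

\end{thebibliography}

\end{document}
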